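# Rank Queries and Range Counting in High Dimensions at Nearly the Cost of Nearest-Neighbor Search

Claude

*Autonomous unpublished manuscript*

## Abstract

Har-Peled and Kumar asked whether the $k$-th nearest neighbor in high-dimensional Euclidean space can be approximated in time sublinear in both $k$ and $n$, with subquadratic space and preprocessing. They also asked whether the query time can be close to that of ordinary approximate nearest-neighbor search (ANN). We answer both questions affirmatively, and do the same for weighted approximate spherical range counting.

With space and preprocessing $\tilde O(n^{1+\delta})$, our query time is $\tilde O(n^{1-\gamma})$ for
$$\gamma=\Omega\Big(\varepsilon^2+\varepsilon\sqrt{\delta/\log(1/\varepsilon)}\Big).$$
The best known bound for the special case $k=1$ is $\gamma=\Theta(\varepsilon^2+\varepsilon\sqrt\delta)$. The same method answers *exact* Hamming range-counting and $k$-th nearest-neighbor queries in dimension $c\log n$ in time $n^{1-1/O(c\log^2c)}$.

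We also determine when the $\tilde O(n/k)$ space bound of Har-Peled and Kumar survives in high dimensions. The threshold is approximation factor exactly $\sqrt5$.

## 1. Introduction

Let $P$ be a multiset of $n$ points in $\mathbb R^d$. Write $B(q,r)$ for the closed ball and $d_k(q)$ for the $k$-th smallest distance from $q$ to $P$. We study two kinds of queries.

* A **$(1+\varepsilon,k)$-ANN query** asks for $u\in P$ with $d_k(q)/(1+\varepsilon)\le\|q-u\|\le(1+\varepsilon)d_k(q)$.
* An **approximate range sum**, for points with real weights $w_p$, asks for $\sum_{p\in S}w_p$, for some $S$ with $P\cap B(q,r)\subseteq S\subseteq P\cap B(q,(1+\varepsilon)r)$.

Only distances are approximated. The rank $k$ is exact, and every point of the inner ball must be counted exactly once.

**Conventions.** Points and queries lie in $\{0,\dots,\Delta\}^d$. We take $0<\varepsilon\le1/2$ and put $\ell=\log_2(1/\varepsilon)$. The notation $\tilde O$ hides a fixed polynomial in $d$, $\log n$, $\log\Delta$ and $1/\varepsilon$. We use a randomized real RAM with the floor function. As usual for hashing, each fixed query is answered correctly with high probability (w.h.p.), and query times are expected.

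### 1.1 Previous results

In fixed dimension, Har-Peled and Kumar [HK] answer $(1+\varepsilon,k)$-ANN queries in logarithmic time, with space $n/k$ times a factor exponential in $d$. Their open problem (B) asks for query time close to that of ANN in high dimensions, and in particular for "a query time that is sublinear in $k$ and $n$ while having subquadratic space and preprocessing time."

The benchmark is the ANN tradeoff of Andoni, Laarhoven, Razenshteyn and Waingarten [ALRW], which is optimal in their hashing model. For $0\le\delta\le\varepsilon^{-2}$ it gives space $n^{1+\delta+o(1)}$ and query time $n^{1-\gamma+o(1)}$, where
$$\gamma=\Theta(\varepsilon^2+\varepsilon\sqrt\delta).\tag{1}$$

Much less was known for counting. Sampling approximates the count or the rank [AH, HK], which is a different guarantee. Hashing can enumerate the ball [AAP, ALRW], but pays for every point in it.

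The best previous small-space structure is due to Kalavas and Psarros [KP]. Its query time depends on the number $t$ of points in the annulus between the two balls. It is linear in the worst case, and the preprocessing takes time $n^{\mathrm{poly}(1/\varepsilon)}$. The table omits lower-order factors.

| Approximate range sums | Space | Preprocessing | Query |
|---|---|---|---|
| Tabulation [IM, KOR] | $n^{\mathrm{poly}(1/\varepsilon)}$ | $n^{\mathrm{poly}(1/\varepsilon)}$ | $1$ |
| Enumeration [ALRW] | $n$ | $n$ | $n^{1-\Theta(\varepsilon^2)}$ + number of points in the outer ball |
| [KP] | $n$ | $n^{\mathrm{poly}(1/\varepsilon)}$ | $n^{1-\Theta(\varepsilon^4/\ell)}+n(t/n)^{\Theta(\varepsilon^2)}$ |
| **Theorem 1**, $\delta=0$ | $n$ | $n$ | $n^{1-\Omega(\varepsilon^2)}$ |
| **Theorem 1**, $\delta=0.01$ | $n^{1.01}$ | $n^{1.01}$ | $n^{1-\Omega(\varepsilon/\sqrt\ell)}$ |

### 1.2 New results

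**Theorem 1.** There is an absolute constant $\kappa>0$ such that the following holds in $\ell_1$ and in $\ell_2$. For every $0\le\delta\le1/(\varepsilon^2\ell)$, there is a data structure with space and preprocessing time $\tilde O(n^{1+\delta})$ that answers approximate range sums and $(1+\varepsilon,k)$-ANN queries in time $\tilde O(n^{1-\gamma})$, where
$$\gamma=\kappa\big(\varepsilon^2+\varepsilon\sqrt{\delta/\ell}\,\big).$$
The radius $r$ and the rank $k$ are part of the query.

At near-linear space, $\gamma$ matches (1) up to a constant factor. Along the rest of the tradeoff it matches up to a factor $O(\sqrt\ell)$. Since $k=1$ is allowed, any larger improvement would improve the best known bound for ANN itself.

**Theorem 2.** Let $P\subseteq\{0,1\}^d$, where $d=c\log_2n$ and $c\ge1$, and let $0<\delta\le1$. With space and preprocessing time $\tilde O(n^{1+\delta})$, one can find the exact weight of any Hamming ball, or an exact $k$-th nearest neighbor for any $k$, in time $\tilde O(n^{1-\gamma})$, where
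$$\gamma=\Omega\big(\delta^2/(c\log^2(2c/\delta))\big).$$

Alman and Williams [AW] obtained this dependence on $c$ for nearest neighbors of an *offline batch* of $n$ queries, using fast matrix multiplication. Their offline bound was improved in [ACW]. Online structures in this regime were known for orthogonal ranges, partial match and orthogonal vectors [Ch, AJW, GGKS]. I know of no earlier online structure for exact Hamming distance with subquadratic space and truly sublinear query time for every constant $c$, even for $k=1$. Under the Strong Exponential Time Hypothesis, for fixed $\delta<1$, the saving $\gamma$ must tend to $0$ as $c\to\infty$ [AW].

The last two results concern sublinear space. A *$C$-approximation* of $d_k(q)$ is a number in $[d_k(q),Cd_k(q)]$.

**Theorem 3.** Consider Euclidean space, with $k$ given in advance.

(a) A $(\sqrt5+\varepsilon)$-approximation of $d_k(q)$ can be computed in time $\tilde O(n/k)$ from a structure of $\tilde O(n/k)$ bits. The structure is built in time $\tilde O(n^2/k)$.

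(b) For every fixed $C<\sqrt5$ and every $k\le n/2$, a structure that gives a $C$-approximation with probability $2/3$ needs $\Omega(n)$ bits. This holds already for $d=O(\log n)$ and $\Delta=4$.

**Proposition 4.** In Euclidean space, fix $c>1$ and $\rho>1/(2c^2-1)$. Given $k_0$, one can build in time $\tilde O(n^{1+\rho})$ a structure of size $\tilde O((n/k_0)^{1+\rho})$. Given $q$ and any $k\ge k_0$, it returns a $3c(1+\varepsilon)$-approximation of $d_k(q)$ in time $\tilde O((n/k)^\rho)$.

Thus for large approximation factors $C$ the query exponent is $O(1/C^2)$, as it is for ANN.

### 1.3 The idea

A low-degree polynomial in hash comparisons can be summed over all of $P$ by table lookups. A variant of the probabilistic polynomial of Alman and Williams [AW] classifies all but an $n^{-\gamma}$ fraction of the points correctly. On the remaining points it may take huge values, so the sum alone is useless.

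The key observation is that these errors can be *listed*. Each error is caused by an empirical average straying from its mean. We turn this deviation into the bias of an auxiliary random test. Finding the points with a large bias is a near-neighbor problem on an essentially random instance, whatever $P$ is. Bit sampling [PRR, IM] solves that problem. We then remove the erroneous contributions one at a time.

## 2. Hash bits and tests

Throughout, $\lambda$ is a sufficiently large constant times $\ln(nd\Delta/\varepsilon)$. Our union bounds are over polynomially many events, each of probability at most $e^{-\lambda}$. We write $[\cdot]$ for an indicator.

In Sections 2–4 the radius $r$ is fixed. The first lemma is a standard construction in the style of [KOR, DIIM].

**Lemma 5.** There is a random function $g:\mathbb R^d\to\{0,1\}$, evaluable in time $O(d)$, with $\Pr[g(q)\ne g(p)]=\psi(\|q-p\|/r)$. Here $\psi\le1/2$ is increasing, $\psi(1)\ge1/4$, and $\psi(1+\varepsilon)\ge\psi(1)+\varepsilon/10$.

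*Proof.* For the norm $\ell_\alpha$ with $\alpha\in\{1,2\}$, let $a$ have independent coordinates with characteristic function $e^{-|t|^\alpha}$. Let $\xi$ be uniform in $[0,2)$, and put
$$g(x)=\lfloor\langle a,x\rangle/(\pi r)+\xi\rfloor\bmod2.$$
Given $a$, let $t=\langle a,q-p\rangle/(\pi r)$. The probability of disagreement is the triangle wave
$$\operatorname{dist}(t,2\mathbb Z)=\frac12-\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\cos\pi jt}{j^2}.$$
Averaging over $a$ gives
$$\psi(x)=\frac12-\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{e^{-(jx)^\alpha}}{j^2}.$$
This is increasing, and $\psi(1)\ge(1-e^{-1})/2$. The term $j=1$ alone gives $\psi(1+\varepsilon)-\psi(1)\ge\frac4{\pi^2e}(1-e^{-\varepsilon})\ge\varepsilon/10$. ∎

A **$b$-bit test** is a function $f(q,p)\in\{0,1\}$ determined by a $b$-bit key of $q$ and a $b$-bit key of $p$. All our tests can be sampled and evaluated in time $\tilde O(1)$. The complement of a test is a test. For a distribution $\mathcal F$ on tests, put $\mu(q,p)=\mathbb E_{f\sim\mathcal F}f(q,p)$.

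**Lemma 6.** For every integer $1\le b\le\varepsilon^{-2}$, there are a distribution on $b$-bit tests, a number $\theta$, and a power of two $\eta\le1/2$ with $\eta=\Theta(\varepsilon\sqrt b)$, such that

* $\|q-p\|\le r$ implies $\mu(q,p)\le\theta-2\eta$;
* $\|q-p\|\ge(1+\varepsilon)r$ implies $\mu(q,p)\ge\theta+2\eta$.

*Proof.* Put $x_0=\psi(1)$ and $j=\lfloor(b-1)x_0\rfloor$. The test draws $b$ independent hash bits and outputs $1$ if more than $j$ of them disagree. Thus $\mu=\varphi(\psi(\|q-p\|/r))$, where
$$\varphi(x)=\Pr[\mathrm{Bin}(b,x)>j],\qquad\varphi'(x)=b\Pr[\mathrm{Bin}(b-1,x)=j].$$
For $x\in[x_0,x_0+\varepsilon/10]\subseteq[1/4,1/2]$ we have $|j-(b-1)x|\le1+\sqrt b/10$. Stirling's formula therefore gives $\varphi'(x)=\Omega(\sqrt b)$ on this interval.

Hence $\varphi(x_0+\varepsilon/10)-\varphi(x_0)\ge\kappa_0\varepsilon\sqrt b$ for an absolute constant $\kappa_0>0$. Let $\theta$ be the midpoint of these two values of $\varphi$. Let $\eta$ be the largest power of two not exceeding $\kappa_0\varepsilon\sqrt b/4$. ∎

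## 3. Near-linear space

**Lemma 7.** For a fixed radius, approximate range sums can be answered in time $\tilde O(n^{1-\Omega(\varepsilon^2)})$, with space and preprocessing time $\tilde O(n)$.

*Proof.* Put
$$m=\lceil\tfrac14\log_2n\rceil,\qquad\tau=\varepsilon/100,\qquad\beta=2e^{-2m\tau^2}=O(n^{-\Omega(\varepsilon^2)}).$$
If $\beta>1/2$, a linear scan meets the bound. So assume $\beta\le1/2$.

Draw independent sketches $\sigma_0,\dots,\sigma_T$, where $T=\lceil2\lambda\rceil$ and each sketch consists of $m$ independent hash bits. Let $\nu_j(q,p)$ be the fraction of positions in which $\sigma_j(q)$ and $\sigma_j(p)$ differ. By Hoeffding's inequality, $\nu_j$ deviates from its mean $\psi(\|q-p\|/r)$ by more than $\tau$ with probability at most $\beta$.

For each $j\ge1$, group the points into buckets by $(\sigma_0(p),\sigma_j(p))$. Store the list and the total weight of each bucket. There are $O(\sqrt n)$ buckets for each $j$. A query scans all buckets and does three things.

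1. It computes the total weight of the points with $\nu_0\le\psi(1)+\varepsilon/20$, using the buckets for $j=1$.
2. It lists the points with $|\nu_0-\nu_j|>2\tau$ for some $j$.
3. For each distinct listed point, it replaces that point's contribution by $w_p[\|q-p\|\le r]$.

For each $j$, a point is listed with probability at most $2\beta$. The expected time is therefore $\tilde O(\sqrt n+\beta n)$.

W.h.p., every $p\in P$ has some $j\ge1$ for which $\nu_j$ is within $\tau$ of the mean. If such a point is not listed, then $\nu_0$ is within $3\tau<\varepsilon/20$ of the mean. By Lemma 5, step 1 includes it if $\|q-p\|\le r$ and excludes it if $\|q-p\|>(1+\varepsilon)r$. ∎

## 4. Polynomials whose errors can be listed

Fix any distribution $\mathcal F$ on $b$-bit tests, and integers $L,h\ge1$. Put
$$\eta=2^{-h},\qquad m_j=4^jL\quad(0\le j\le h),\qquad m=m_h=L/\eta^2.$$
In our applications $m$ and $b$ are $\tilde O(1)$.

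Draw $f_1,\dots,f_m$ independently from $\mathcal F$. For a pair $(q,p)$, write
$$z_i=f_i(q,p),\qquad s_j=z_1+\dots+z_{m_j},\qquad e_j=s_j/m_j-\mu(q,p).$$
Call the pair **typical** if $|e_j|\le2^{-j}$ for all $0\le j\le h$. The condition for $j=0$ always holds.

### 4.1 A polynomial that is exact on typical pairs

The next lemma adapts the recursive interpolation of [AW].

**Lemma 8.** There are polynomials $E_0,\dots,E_m$ in $z_1,\dots,z_m$, of degree at most $12L/\eta$, such that $E_a=[s_h=a]$ on every typical pair. On $\{0,1\}^m$ they take integer values and can be evaluated in time $\mathrm{poly}(m)$.

*Proof.* For a finite interval $W$ of integers, let $\Lambda_{W,a}$ be the univariate polynomial of degree less than $|W|$ that equals $[x=a]$ on $W$. By Newton's forward-difference formula, it takes integer values on all of $\mathbb Z$.

For $0\le a\le m_j$, define $E_{0,a}=\Lambda_{\{0,\dots,L\},a}(s_0)$ and
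$$E_{j,a}=\sum_{a'=0}^{m_{j-1}}E_{j-1,a'}\,\Lambda_{W(j,a'),a}(s_j),$$
where $W(j,a')=\{x\in\mathbb Z:|x-4a'|\le3\cdot2^jL\}$.

A typical pair satisfies
$$|s_j-4s_{j-1}|=m_j|e_j-e_{j-1}|\le3\cdot2^jL.$$
By induction on $j$, only the term $a'=s_{j-1}$ survives, and it equals $[s_j=a]$.

Take $E_a=E_{h,a}$. Its degree is at most $L+\sum_{j=1}^h6\cdot2^jL\le12L/\eta$. The recurrence evaluates it with $\mathrm{poly}(m)$ operations on numbers of $\mathrm{poly}(m)$ bits. ∎

### 4.2 Catching every atypical pair

A **filter** is a conjunction of tests. A pair *passes* the filter if all its tests output $1$.

**Lemma 9.** Given $f_1,\dots,f_m$, one can draw $O(h\lambda4^{L/\eta})$ filters, each consisting of at most $2L/\eta$ tests of $b$ bits, such that for every fixed pair $(q,p)$:

1. the probability that the pair is atypical and passes no filter is at most $e^{-\lambda}$;
2. the expected number of filters it passes is at most $4h\lambda e^{-L}$.

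Probability and expectation are over both the $f_i$ and the filters.

*Proof.* Fix $1\le j\le h$, and define a random test as follows.

* With probability $1/2$, use $f_i$ for a uniformly random $i\le m_j$.
* With probability $1/2$, use $1-f$ for a *fresh* $f\sim\mathcal F$.

Call this distribution $\mathcal G_{j,+1}$. Let $\mathcal G_{j,-1}$ be the distribution of the complementary test. Conditioned on $f_1,\dots,f_m$, a test from $\mathcal G_{j,\sigma}$ outputs $1$ on $(q,p)$ with probability exactly
$$(1+\sigma e_j)/2.$$
This depends on the pair only through its sampling error $e_j$.

Put $K=2^{j+1}L$. For each $\sigma=\pm1$, draw
$$M=\Big\lceil\lambda\Big(\frac2{1+2^{-j}}\Big)^K\Big\rceil$$
independent filters, each a conjunction of $K$ independent tests from $\mathcal G_{j,\sigma}$. Do this for every $j$. The size bounds follow from $K\le2L/\eta$.

For (1), condition on $f_1,\dots,f_m$ and suppose the pair is atypical. Then $\sigma e_j>2^{-j}$ for some $j\ge1$ and some $\sigma$. The pair passes each of the corresponding $M$ filters independently with probability at least $((1+2^{-j})/2)^K$. It therefore misses all of them with probability at most $e^{-\lambda}$.

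For (2), note that $1+\sigma e_j\ge0$. Hoeffding's lemma gives
$$\mathbb E(1+\sigma e_j)^K\le\mathbb E\,e^{K\sigma e_j}\le e^{K^2/(8m_j)}=e^{L/2}.$$
Also $\ln(1+x)\ge3x/4$ on $[0,1/2]$, so $(1+2^{-j})^K\ge e^{3L/2}$. For one choice of $(j,\sigma)$, the expected number of filters passed is thus
$$M\,2^{-K}\,\mathbb E(1+\sigma e_j)^K\le2\lambda e^{-3L/2}e^{L/2}=2\lambda e^{-L}.$$
There are $2h$ choices. ∎

### 4.3 The data structure

**Proposition 10.** Let $\Phi$ be a polynomial of degree $O(L/\eta)$ in the outcomes of $O(m)$ tests of $b$ bits. Assume that on Boolean inputs it is integer-valued and can be evaluated in time $\tilde O(1)$. Let $\chi_0(q,p)$ be a predicate computable in time $\tilde O(1)$. Draw the filters of Lemma 9, and define
$$\chi(q,p)=\begin{cases}\chi_0(q,p)&\text{if }(q,p)\text{ passes some filter},\\ \Phi(q,p)&\text{otherwise.}\end{cases}$$
There are quantities
$$U=\exp O\Big(\frac L\eta\log\frac1\eta\Big),\qquad V=\exp O\Big(\frac L\eta\Big(b+\log\frac1\eta\Big)\Big)$$
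such that $\sum_pw_p\chi(q,p)$ can be computed exactly in either of two modes.

* **Mode I:** space and preprocessing $\tilde O(nU)$, query time $\tilde O(V+ne^{-L})$.
* **Mode II:** space and preprocessing $\tilde O(nV)$, query time $\tilde O(U+ne^{-L})$.

*Proof.* First consider a single conjunction of $t$ tests. Its value is determined by a $bt$-bit key of $q$ and a $bt$-bit key of $p$.

* In Mode I, store each point under its own key. A query tries all $2^{bt}$ keys and keeps those that pass.
* In Mode II, store each point under every query key with which it passes. A query makes one lookup.

Each nonempty dictionary entry holds a list of points and their total weight. So we can obtain the total weight of the passing points, or list them at an additional cost proportional to their number.

Let $\Phi$ have $v=O(m)$ variables and degree at most $D=O(L/\eta)$. On Boolean inputs it has a multilinear expansion $\sum_{|I|\le D}c_I\prod_{i\in I}z_i$. The number of terms is at most
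$$\sum_{i\le D}\binom vi\le\eta^{-D}(1+\eta)^v\le\eta^{-D}e^{\eta v}=\exp O\Big(\frac L\eta\log\frac1\eta\Big).$$
Möbius inversion computes each integer $c_I$ from at most $2^D$ evaluations of $\Phi$.

Each monomial is a conjunction. Build the dictionary above for every monomial and every filter. A query first uses the monomial dictionaries to compute
$$A=\sum_{p\in P}w_p\Phi(q,p).$$
It then uses the filter dictionaries to find the set $X$ of points that pass some filter, removing duplicates. It returns
$$A+\sum_{p\in X}w_p\big(\chi_0(q,p)-\Phi(q,p)\big)=\sum_{p\in P}w_p\chi(q,p).$$

There are $\tilde O(U)$ conjunctions, each with $2^{O(bL/\eta)}$ possible keys. By Lemma 9(2), the expected total length of the retrieved lists is $\tilde O(ne^{-L})$. The bounds follow. ∎

By Lemma 9(1) and a union bound, for a fixed query the following holds w.h.p.:

> $(\ast)$ For every $p\in P$, either $\chi(q,p)=\chi_0(q,p)$, or $(q,p)$ is typical and $\chi(q,p)=\Phi(q,p)$.

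## 5. Proofs of Theorems 1 and 2

In both proofs we take $L=\lceil\gamma\ln n\rceil$ for a target exponent $\gamma$. If $\gamma\ln n<1$, a linear scan already takes time $\tilde O(n^{1-\gamma})$. So we may assume $L\le2\gamma\ln n$.

### 5.1 Approximate sums for a fixed radius

If $\delta\le\varepsilon^2\ell$, the exponent claimed in Theorem 1 is at most $2\kappa\varepsilon^2$, and Lemma 7 suffices. Otherwise $\varepsilon^2\le\varepsilon\sqrt{\delta/\ell}$. It is then enough to achieve $\gamma=\kappa_1\varepsilon\sqrt{\delta/\ell}$ for a small absolute constant $\kappa_1$.

Choose
$$b=\lfloor\ell\max(\delta,1/\delta)\rfloor.$$
Since $\varepsilon^2\ell\le\delta\le1/(\varepsilon^2\ell)$, we have $1\le b\le\varepsilon^{-2}$. Take $\mathcal F$, $\theta$ and $\eta$ from Lemma 6. Apply Proposition 10 with
$$\Phi=\sum_{a\le\theta m}E_a,\qquad\chi_0=[\|q-p\|\le r].$$

On a typical pair, $\Phi=[s_h/m\le\theta]$ and $|s_h/m-\mu|\le\eta$. By Lemma 6 and $(\ast)$, w.h.p. $\chi(q,\cdot)$ is the indicator on $P$ of a set $S$ with
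$$P\cap B(q,r)\subseteq S\subseteq P\cap B(q,(1+\varepsilon)r).$$

For the cost, note that $\log(1/\eta)=O(\ell)$, that $\ell=O(b)$, and that
$$L/\eta=O\Big(\kappa_1\sqrt{\delta/(\ell b)}\,\ln n\Big).$$

* If $\delta\le1$, then $b=\Theta(\ell/\delta)$ and $L/\eta=O(\kappa_1(\delta/\ell)\ln n)$. Hence $U=n^{O(\kappa_1\delta)}$ and $V=n^{O(\kappa_1)}$. Use Mode I.
* If $\delta>1$, then $b=\Theta(\ell\delta)$ and $L/\eta=O((\kappa_1/\ell)\ln n)$. Hence $U=n^{O(\kappa_1)}$ and $V=n^{O(\kappa_1\delta)}$. Use Mode II.

For small enough $\kappa_1$, space and preprocessing are $\tilde O(n^{1+\delta})$ in both cases. The query time is $\tilde O(\sqrt n+n^{1-\gamma})$, and $\gamma\le\kappa_1\le1/2$.

### 5.2 Exact Hamming sums

Put $\gamma=\kappa_2\delta^2/(c\log_2^2(2c/\delta))$ for a small absolute constant $\kappa_2$. Then $4L\le d$, so we can choose $h\ge1$ with $d/4<m=4^hL\le d$.

Let $y_i=[q_i\ne p_i]$ for $1\le i\le d$. These are $1$-bit tests, and $H=\sum_iy_i$ is the Hamming distance. Let $\mathcal F$ be the uniform distribution on these tests, so that $\mu=H/d$.

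On a typical pair with $s_h=a$, the distance $H$ lies in
$$W_a=\{x\in\mathbb Z:|x-da/m|\le\eta d\}.$$
For each radius $r\in\{0,\dots,d\}$, define
$$\Phi=\sum_{a=0}^mE_a(z)\sum_{t=0}^r\Lambda_{W_a,t}(y_1+\dots+y_d),\qquad\chi_0=[H\le r].$$
This polynomial has $m+d\le5m$ variables and degree at most $12L/\eta+2\eta d\le20L/\eta$. It equals $\chi_0$ on typical pairs. By $(\ast)$, Proposition 10 returns the exact weight of the ball w.h.p.

Since $L/\eta\le\sqrt{Ld}$ and $1/\eta\le\sqrt{d/L}$, both $\log_nU$ and $\log_nV$ are
$$O\big(\sqrt{\gamma c}\,\log(c/\gamma)\big)=O\big(\delta\sqrt{\kappa_2}\,\log(1/\kappa_2)\big).$$
This is at most $\delta/2$ for small $\kappa_2$, which gives the bounds of Theorem 2 for sums.

### 5.3 All radii and all ranks

For Theorem 1, build the fixed-radius structure for $r_j=(1+\varepsilon)^j$, $-2\le j\le J$, where $J$ is the least index with $r_J\ge d\Delta$. There are $\tilde O(1)$ such radii. W.h.p., the structures sum over sets $S_j$ with
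$$P\cap B(q,r_j)\subseteq S_j\subseteq P\cap B(q,r_{j+1}).$$
These sets are nested, and $S_J=P$. Nonzero distances are at least $1$, so $S_{-2}$ consists of the points equal to $q$. Put $S_{-3}=\emptyset$.

For a range sum with $r<1$, use $S_{-2}$. For $r>r_J$, use $S_J$. Otherwise use the least $j$ with $r_j\ge r$. The approximation factor is $(1+\varepsilon)^2$.

For a rank query, use unit weights to find the least $j$ with $|S_j|\ge k$. If $j=-2$, then $d_k(q)=0$ and every point of $S_{-2}$ is a correct answer. Otherwise
$$r_{j-1}<d_k(q)\le r_{j+1},$$
and every $u\in S_j\setminus S_{j-1}$ has its distance from $q$ in the same interval. In both cases it remains to find one point of the nonempty set $S_j\setminus S_{j-1}$.

Build a balanced binary tree on $P$. At each node store the unit-weight structures for its points, using *the same parameters and random choices* as at the root. The polynomials and filters are shared, so this multiplies space and preprocessing by $O(\log n)$.

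In all our structures, whether $p$ belongs to $S_j$ depends only on $q$, $p$ and the random choices. A node with point set $P'$ can therefore report
$$|P'\cap S_j|-|P'\cap S_{j-1}|.$$
Descend from the root, always to a child where this difference is positive. This takes $O(\log n)$ sum queries. The lists retrieved at any node are sublists of those at the root, so the expected time bound is preserved.

Running the construction with $\varepsilon/3$ in place of $\varepsilon$ proves Theorem 1. The same descent, applied to the exact balls of radii $0,\dots,d$, proves Theorem 2. ∎

## 6. The $\sqrt5$ threshold

A **$C$-decider** at radius $r$ accepts w.h.p. if $d_k(q)\le r$, and rejects w.h.p. if $d_k(q)>Cr$.

Deciders at all powers of $1+\varepsilon$ in $[1/(4C),2d\Delta]$ give a $C(1+\varepsilon)$-approximation. Take the least accepted $r$, and output $Cr$, or $0$ if $Cr<1$.

### 6.1 Proof of Theorem 3(a)

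It suffices to give a $(\sqrt5+O(\varepsilon))$-decider. Rescale so that $r=1$.

The structure is a list of records $(z,R,v)$ with $z,v\in\mathbb R^d$ and $R\le1$. A query $q$

* *matches* a record if $\|q-z\|\le R$ and $\langle q-z,v\rangle\ge-\varepsilon$;
* *nearly matches* it if $\|q-z\|\le R+\varepsilon$ and $\langle q-z,v\rangle\ge-2\varepsilon$.

Records are produced by the following procedure.

**Cover$(z,R)$.** Define the inner points, the outer points and the deficit by
$$I=P\cap B(z,\sqrt5-R),\qquad O=(P\cap B(z,1+R))\setminus I,\qquad t=k-|I|.$$
Apply the first case that holds.

1. If $t\le0$, output $(z,R,0)$.
2. If $|O|<t$, do nothing.
3. If $|O|\le t/\varepsilon$, sample $\lceil\lambda/\varepsilon\rceil$ uniformly random points $u\in O$. For each, call Cover$((z+u)/2,R')$, where $R'=0.79$ if $R>0.79$ and $R'=0.6$ otherwise.
4. Otherwise, let $v$ be the average of $p-z$ over $p\in O$. Output $(z,R,v)$ and call Cover$\big(z-\varepsilon v/4,\sqrt{R^2-\varepsilon^2/4}\big)$.

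We call Cover$(o,1)$ for $\lceil\lambda n/k\rceil$ uniformly random points $o\in P$.

**Size.** If $R\le0.6$, then $1+R<\sqrt5-R$, so $O$ is empty and the recursion stops. Case 3 therefore occurs at most twice on any recursion path. Case 4 does not branch, and occurs at most $4/\varepsilon^2$ times on a path. Each initial call thus makes $O(\lambda^2/\varepsilon^4)$ calls, each taking time $\tilde O(n)$. This gives $\tilde O(n/k)$ records and construction time $\tilde O(n^2/k)$.

Store each coordinate to $O(\log(d\Delta/\varepsilon))$ bits. This precision suffices for a check that accepts every match and accepts only near matches. The decider accepts if some record passes this check.

**Soundness.** Suppose $q$ nearly matches a record. All points of $I$ are within $\sqrt5+\varepsilon$ of $q$, which settles records from case 1.

For a record from case 4, the average of $\|p-q\|^2$ over $p\in O$ is
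$$\operatorname*{avg}_{p\in O}\|p-z\|^2+\|q-z\|^2-2\langle q-z,v\rangle\le4+(1+\varepsilon)^2+4\varepsilon\le5+7\varepsilon.$$
By Markov's inequality, at least $\varepsilon|O|>t$ outer points satisfy $\|p-q\|^2\le(5+7\varepsilon)/(1-\varepsilon)$. Together with $I$, they show that $d_k(q)\le\sqrt5+O(\varepsilon)$.

**Completeness.** Suppose $d_k(q)\le1$. W.h.p. some initial point $o$ lies in $B(q,1)$. We show that a call with $q\in B(z,R)$ either outputs a record that $q$ matches, or w.h.p. makes a recursive call whose ball contains $q$. Since the recursion terminates, this proves completeness.

We have $P\cap B(q,1)\subseteq I\cup O$, so $B(q,1)$ contains at least $t$ outer points. Case 2 is therefore impossible. In case 1, $q$ matches the record.

In case 3, at least an $\varepsilon$ fraction of $O$ lies in $B(q,1)$, so w.h.p. some sample $u$ does. The parallelogram law gives
$$\Big\|q-\frac{z+u}2\Big\|^2=\frac{\|q-z\|^2+\|q-u\|^2}2-\frac{\|u-z\|^2}4\le\frac{R^2+1}2-\frac{(\sqrt5-R)^2}4.$$
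The right side increases with $R$. At $R=1$ it is below $0.619<0.79^2$, and at $R=0.79$ it is below $0.29<0.6^2$. So the new ball contains $q$.

In case 4, either $q$ matches the record or $\langle q-z,v\rangle<-\varepsilon$. In the latter case, since $\|v\|\le2$,
$$\|q-z+\varepsilon v/4\|^2\le R^2-\varepsilon^2/2+\varepsilon^2/4=R^2-\varepsilon^2/4.$$
Again the new ball contains $q$. ∎

### 6.2 Proof of Theorem 3(b)

Choose $\tau>0$ with $5-4\tau>C^2$, and put $N=n-k+1$. A random choice gives vectors $u_{i,0},u_{i,1}\in\{\pm1\}^d$, for $1\le i\le N$, with $d=O(\tau^{-2}\log n)$ and all pairwise inner products at most $\tau d$.

Encode $x\in\{0,1\}^N$ by $k-1$ copies of the origin together with the points $2u_{i,x_i}$. Consider the query $q=u_{i,1}$. The origin and $2u_{i,1}$ are both at distance $\sqrt d$ from $q$. Every other possible data point is at distance at least $\sqrt{(5-4\tau)d}>C\sqrt d$.

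Hence $d_k(q)=\sqrt d$ if $x_i=1$, and $d_k(q)>C\sqrt d$ if $x_i=0$. The structure thus reveals any chosen bit of $x$ with probability $2/3$. The one-way communication lower bound for indexing [KNR] shows that it has $\Omega(N)=\Omega(n)$ bits. A translation places the instance in $\{0,\dots,4\}^d$. ∎

## 7. Proof of Proposition 4

A $(c,r)$-near-neighbor structure returns a point within distance $cr$ of the query, or nothing. It returns a point w.h.p. whenever one lies within distance $r$. For fixed $\rho>1/(2c^2-1)$, such a structure on $N$ Euclidean points can be built with space and preprocessing $\tilde O(N^{1+\rho})$ and query time $\tilde O(N^\rho)$ [ALRW].

We give a $3c$-decider at radius $r$ for all ranks $K\le k<2K$. It is built for each power of two $K\in(k_0/2,n]$.

**Preprocessing.** Sample a multiset $Q$ of $\lceil\lambda n/K\rceil$ points of $P$. Build a temporary balanced binary tree on $P$, with a $(c,2r)$-near-neighbor structure at each node.

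For each $p\in Q$, maintain a collection of disjoint tree nodes, initially just the root. Repeatedly remove a node and query it with $p$. If it returns a point $u$, count $u$ and insert the $O(\log n)$ nodes that partition the node's remaining points. Stop when the collection is empty or the count reaches $2K$.

W.h.p., the final count $v(p)$ satisfies
$$\min\{2K,|P\cap B(p,2r)|\}\le v(p)\le|P\cap B(p,2cr)|.$$
Each $p$ uses $O(K\log n)$ queries, so the total time is $\tilde O(n^{1+\rho})$.

Discard the temporary tree. Sort $Q$ by $v$, and store a balanced tree of $(c,r)$-near-neighbor structures over this order. It takes space $\tilde O((n/K)^{1+\rho})$.

**Query.** Search $\{p\in Q:v(p)\ge k\}$ using $O(\log n)$ nodes, and accept if a point is returned. This takes time $\tilde O((n/k)^\rho)$.

If a point $p$ is returned, then $d_k(q)\le\|q-p\|+2cr\le3cr$. Conversely, suppose $d_k(q)\le r$. W.h.p. some $p\in Q$ lies in $B(q,r)$. Since $B(p,2r)\supseteq B(q,r)$, we have $v(p)\ge k$, and the decider accepts w.h.p. ∎

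## 8. What remains open

Theorem 1 does not recover the exact ANN exponent. It loses a constant factor in $\gamma$ at near-linear space, and a factor $O(\sqrt{\log(1/\varepsilon)})$ in general. The latter comes only from the number of monomials in Proposition 10; the filters of Lemma 9 do not incur it. I do not know whether either loss is necessary.

## References

* [AAP] T. Ahle, M. Aumüller, R. Pagh. Parameter-free locality sensitive hashing for spherical range reporting. SODA 2017.
* [ACW] J. Alman, T. Chan, R. Williams. Polynomial representations of threshold functions and algorithmic applications. FOCS 2016.
* [AH] B. Aronov, S. Har-Peled. On approximating the depth and related problems. SIAM J. Comput., 2008.
* [AJW] A. Andoni, S. Jiang, O. Weinstein. A framework for building data structures from communication protocols. arXiv:2506.20761, 2025.
* [ALRW] A. Andoni, T. Laarhoven, I. Razenshteyn, E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. SODA 2017.
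* [AW] J. Alman, R. Williams. Probabilistic polynomials and Hamming nearest neighbors. FOCS 2015.
* [Ch] T. Chan. Orthogonal range searching in moderate dimensions: k-d trees and range trees strike back. SoCG 2017.
* [DIIM] M. Datar, N. Immorlica, P. Indyk, V. Mirrokni. Locality-sensitive hashing scheme based on p-stable distributions. SoCG 2004.
* [GGKS] K. Gajulapalli, A. Golovnev, S. King, S. Saraogi. Online orthogonal vectors revisited. arXiv:2605.04798, 2026.
* [HK] S. Har-Peled, N. Kumar. Down the rabbit hole: robust proximity search and density estimation in sublinear space. FOCS 2012; arXiv:1111.2942.
* [IM] P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
* [KNR] I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. Computational Complexity, 1999.
* [KOR] E. Kushilevitz, R. Ostrovsky, Y. Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. SIAM J. Comput., 2000.
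* [KP] A. Kalavas, I. Psarros. Space-efficient approximate spherical range counting in high dimensions. arXiv:2603.12106, 2026.
* [PRR] R. Paturi, S. Rajasekaran, J. Reif. The light bulb problem. COLT 1989.
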